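\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Random regular graphs: a short proof of the semicircle law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Tran, Vu and Wang that the eigenvalues of the random regular graph $G_{n,d}$ follow the semicircle law when $d\to\infty$. We recover their estimate on short intervals and its exponential probability bound, in a stronger form. The proof does not use asymptotic enumeration, Talagrand's inequality, or any earlier version of the semicircle law.
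\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $G_{n,d}$ be a uniformly random simple $d$-regular graph on $[n]=\{1,\dots,n\}$, where $nd$ is even. Let $G(n,p)$ be the random graph on $[n]$ whose edges appear independently with probability $p$.

Tran, Vu and Wang \cite{TVW} obtained the semicircle law for $G_{n,d}$ by conditioning $G(n,d/n)$ to be regular. We keep this idea. Their argument then rests on three substantial results: estimates of Shamir--Upfal and McKay--Wormald for the probability of being regular, the concentration inequality of Guionnet and Zeitouni \cite{GZ} (which comes from Talagrand's inequality), and the convergence rate of G\"otze and Tikhomirov \cite{GT}. All three can be avoided.

\begin{itemize}
\item The probability of being regular is bounded by the pigeonhole principle, because the constant degree sequence is the most likely one with its sum.

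\item Concentration and the convergence rate come from a single argument. If the spectrum is far from the semicircle, then an average row of the matrix is atypical. This stays true after a small fraction of the vertices is deleted. We can therefore delete atypical rows one after another, and their probabilities multiply.
\end{itemize}

The only estimate needed for a single row follows from Khintchine's inequality. There is no continuity argument in the spectral parameter, and the bulk and the edge are treated together. The eigenvector bounds for $G(n,p)$ in \cite{TVW} are a separate topic, which we do not discuss.

Throughout, $p=d/n$ and $\sigma^2=p(1-p)$. The all-ones matrix is $J$, and $\|\xi\|_r=(\E|\xi|^r)^{1/r}$ for a random variable $\xi$. Constants are absolute unless we say otherwise. We use Khintchine's inequality in the following form: if $\epsilon_i$ are independent uniform signs, $c_i$ are real and $\ell\ge1$, then
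\begin{equation}\label{eq:khin}
\Big\|\Big(\sum_i\epsilon_ic_i\Big)^2\Big\|_\ell\le 2\ell\sum_ic_i^2 .
\end{equation}

\subsection{The semicircle law}

Wigner's semicircle distribution has density $\rho_{sc}(x)=\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. For fixed $d$, McKay \cite{McKay} found the limiting spectral distribution of $G_{n,d}$; after scaling, it tends to the semicircle as $d$ grows. Dumitriu and Pal \cite{DP} proved the semicircle law when $d\to\infty$ with $d=n^{o(1)}$.

Let $A'_n$ be the adjacency matrix of $G_{n,d}$ and put $M'_n=\sigma^{-1}(A'_n-pJ)$. For an interval $I$, let $N'_I$ count the eigenvalues of $M'_n/\sqrt n$ in $I$. As in \cite{TVW}, we assume $d\le n/2$; Remark \ref{rem:dense} covers larger degrees. The next two statements are Theorems 1.5 and 1.6 of \cite{TVW}.

\begin{thm}\label{thm:global}
If $d\to\infty$, then almost surely the empirical spectral distribution of $M'_n/\sqrt n$ converges weakly to the semicircle distribution.
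\end{thm}

\begin{thm}\label{thm:local}
Fix $\delta>0$ and let $d\to\infty$. There is a constant $c>0$ such that each interval $I\subset[-2,2]$ with $|I|\ge\delta^{-4/5}d^{-1/10}\log^{1/5}d$ satisfies
$$\Big|N'_I-n\int_I\rho_{sc}\Big|<\delta n\int_I\rho_{sc}$$
with probability $1-O(\exp(-cn\sqrt d\log d))$.
\end{thm}

Other approaches have appeared since. Gong, Li and Liu \cite{GLL} use non-backtracking walks for $d=n^{o(1)}$. Dembo, Lubetzky and Zhang \cite{DLZ} obtain the global law for $d=o(n)$ by a chain of couplings. Bauerschmidt, Knowles and Yau \cite{BKY} use switchings to reach far shorter intervals when $d$ lies roughly between $\log^4n$ and $n^{2/3}$, and He \cite{He} treats dense graphs. These local laws are much finer than Theorem \ref{thm:local}, and their proofs are much longer.

We derive both theorems from the following bound.

\begin{thm}\label{thm:main}
There is a constant $C$ such that the following holds. Let $30\le d\le n/2$ and $(\log d/d)^{1/3}\le\eta\le1/2$. With probability at least $1-\exp(-nd\eta^3)$, all intervals $I\subset\mathbb R$ satisfy
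$$\Big|N'_I-n\int_I\rho_{sc}\Big|\le Cn\eta\log(1/\eta).$$
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:global} and \ref{thm:local}]
Take $\eta=d^{-1/6}\log^{1/3}d$. For large $d$, outside an event of probability $\exp(-n\sqrt d\log d)$, the error on every interval is at most $Cnd^{-1/6}\log^{4/3}d$. The Borel--Cantelli lemma gives Theorem \ref{thm:global}.

If $I\subset[-2,2]$, then $4-x^2\ge|I|/2$ on the middle half of $I$, so $\int_I\rho_{sc}\ge|I|^{3/2}/18$. For the intervals in Theorem \ref{thm:local} this gives
$$\delta n\int_I\rho_{sc}\ge\tfrac1{18}\,\delta^{-1/5}nd^{-3/20}\log^{3/10}d .$$
Since $3/20<1/6$, this exceeds the error once $d$ is large. Thus Theorem \ref{thm:local} holds with $c=1$, for all these intervals at once, and uniformly in $\delta\le1$.
\end{proof}

\begin{rem}\label{rem:dense}
For $d>n/2$ the results hold with $d'=n-1-d$ in place of $d$. Indeed, the complement of $G_{n,d}$ is $G_{n,d'}$. Apart from one trivial eigenvalue, the normalized spectra are related by a map $\lambda\mapsto-(1+O(1/d'))\lambda+O(d'^{-1/2})$. This changes the semicircle mass of any interval by $O(d'^{-1/2})$, which is within the error of Theorem \ref{thm:main}. The complete graph shows that some condition on $n-d$ is necessary.
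\end{rem}

\section{Semicircle law for random regular graphs}

\subsection{Proof of Theorem \ref{thm:main}}

Assume $30\le d\le n/2$. To any graph on $[n]$ with adjacency matrix $(a_{uv})$ we attach the symmetric matrix $W$ with
$$W_{uv}=\frac{a_{uv}-p}{\sigma\sqrt n}\quad(u\ne v),\qquad W_{vv}=0.$$
For $z$ with $y=\im z>0$, define the Stieltjes transforms
$$s(z)=\frac1n\tr(W-z)^{-1},\qquad m(z)=\int\frac{\rho_{sc}(\lambda)}{\lambda-z}\,d\lambda .$$
Recall that $m^2+zm+1=0$ and $0<\im m\le1$.

We need three lemmas. The first bounds the cost of conditioning, and is proved in Appendix \ref{app:count}.

\begin{lem}\label{lem:count}
The probability that $G(n,p)$ is $d$-regular is at least $d^{-2n}$.
\end{lem}

The second is the main step. It controls a moment of $s-m$ high enough to absorb this cost.

\begin{lem}\label{lem:moment}
Let $d^{-1/2}\le\eta\le1/2$ and $r=nd\eta^3$. In $G(n,p)$, for every $z$ with $y\ge\eta$,
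$$\|s(z)-m(z)\|_r\le12\eta/y.$$
\end{lem}

The third is a form of Pleijel's inversion inequality \cite{Pl}, which Erd\H{o}s and Schr\"oder \cite{ES} have applied to Wigner matrices. Its proof is in Appendix \ref{app:pleijel}. Let $F(x)$ be the fraction of the eigenvalues of $W$ that are at most $x$, and let $F_{sc}$ be the semicircle distribution function.

\begin{lem}\label{lem:pleijel}
For all real $x$ and $\eta>0$,
$$|F(x)-F_{sc}(x)|\le\int_\eta^\infty|(s-m)(x+iy)|\,dy+2\eta\,|(s-m)(x+i\eta)|+2\eta .$$
\end{lem}

Let $\eta$ be as in Theorem \ref{thm:main}, so that $r=nd\eta^3\ge n\log d$. Conditioned on being $d$-regular, $G(n,p)$ has the law of $G_{n,d}$. By Lemma \ref{lem:count}, conditioning multiplies an $L^r$ norm by at most $d^{2n/r}\le e^2$. Hence in $G_{n,d}$
\begin{equation}\label{eq:reg}
\|s(z)-m(z)\|_r\le12e^2\eta/y\qquad(y\ge\eta).
\end{equation}

For large $y$ we use a trivial bound instead. A $d$-regular graph has $\frac1n\tr W^2\le1$, and $\rho_{sc}$ has second moment $1$. Since $|(\lambda-z)^{-1}+z^{-1}|\le|\lambda|/y^2$, it follows that $|s(z)-m(z)|\le2/y^2$.

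Take $L^r$ norms in Lemma \ref{lem:pleijel}, using \eqref{eq:reg} for $y\le1/\eta$ and the trivial bound for $y>1/\eta$. Minkowski's inequality gives a constant $C_0$ such that, for every $x$,
$$\|F(x)-F_{sc}(x)\|_r\le C_0\,\eta\log(1/\eta).$$
Apply Markov's inequality at the $n-1$ points where $F_{sc}$ equals $1/n,\dots,(n-1)/n$. As $F$ and $F_{sc}$ are monotone, with probability at least $1-ne^{-2r}\ge1-e^{-r}$ we have
$$\sup_x|F(x)-F_{sc}(x)|\le e^2C_0\,\eta\log(1/\eta)+1/n .$$
Finally, $M'_n/\sqrt n$ is $W$ shifted by the scalar $p/(\sigma\sqrt n)\le n^{-1/2}\le\eta$, and $F_{sc}$ is $1$-Lipschitz. Theorem \ref{thm:main} follows. \qed

\subsection{Auxiliary lemmas}

Fix $z$ with $y=\im z>0$, and write $s=s(z)$, $m=m(z)$. For $S\subset[n]$, let $W_S$ be the principal submatrix of $W$ on $S$, and set
$$R_S=(W_S-z)^{-1},\qquad s_S=\frac1n\tr R_S .$$
Let $|S|\ge2$ and $v\in S$. Write $S-v$ for $S\setminus\{v\}$, and let $X=(W_{uv})_{u\in S-v}$. Define
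$$q_{v,S}=X^TR_{S-v}X,\qquad D_{v,S}=\frac{y\,|q_{v,S}-s_{S-v}|^2}{y+\im q_{v,S}} .$$
In $G(n,p)$ the entries of $X$ are independent, with mean $0$ and variance $1/n$, so the mean of $q_{v,S}$ given $W_{S-v}$ is $s_{S-v}$. Thus $D_{v,S}$ measures how atypical row $v$ of $W_S$ is. Note that it depends only on $W_S$.

We use three standard identities (see, for example, \cite{BK}). The first two are Schur's complement formulas, and the third follows from the spectral theorem. With $R=R_S$ and $w$ any real vector,
\begin{equation}\label{eq:schur}
R_{vv}=\frac{-1}{z+q_{v,S}},\qquad s_S-s_{S-v}=\frac{(R^2)_{vv}}{nR_{vv}},\qquad \im(w^TRw)=y\|Rw\|^2 .
\end{equation}
The third gives $|(R^2)_{vv}|\le\im R_{vv}/y$, and then the second gives
\begin{equation}\label{eq:delete}
|s_S-s_{S-v}|\le\frac1{ny}.
\end{equation}

The first lemma is deterministic. It refines the usual derivation of the equation $s^2+zs+1\approx0$, and shows that a deviation of $s$ from $m$ is visible in the rows of every large principal submatrix.

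\begin{lem}\label{lem:det}
For every graph on $[n]$ and every $S\subset[n]$ with $|S|=n-j\ge2$,
$$y\,|s-m|\le\frac{2j+1}n+\frac12\Big(\frac1{|S|}\sum_{v\in S}D_{v,S}\Big)^{1/2}.$$
\end{lem}

\begin{proof}
Write $R=R_S$, $q_v=q_{v,S}$ and $b=\im s_S$, and let $\bar D$ be the average of $D_{v,S}$ over $v\in S$. By \eqref{eq:schur},
$$1+(z+s_S)R_{vv}=R_{vv}(s_S-q_v)=R_{vv}(s_{S-v}-q_v)+\tfrac1n(R^2)_{vv}.$$
Sum over $v\in S$, divide by $n$, and use $m^2+zm+1=0$. This gives
\begin{equation}\label{eq:sc}
(s_S-m)(s_S+z+m)=\frac jn+\frac{\tr R^2}{n^2}+\frac1n\sum_{v\in S}R_{vv}(s_{S-v}-q_v).
\end{equation}
The factor $s_S+z+m$ has imaginary part at least $b+y$. The second term on the right has modulus at most $b/(ny)$. For the last term, $\im R_{vv}=|R_{vv}|^2(y+\im q_v)$, so
$$|R_{vv}(s_{S-v}-q_v)|^2=\im R_{vv}\cdot D_{v,S}/y .$$
By Cauchy--Schwarz, the last term in \eqref{eq:sc} has modulus at most $(b\bar D/y)^{1/2}$. Therefore
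$$y\,|s_S-m|\le\frac y{b+y}\cdot\frac jn+\frac b{b+y}\cdot\frac1n+\frac{\sqrt{by}}{b+y}\,\bar D^{1/2}\le\frac{j+1}n+\frac12\bar D^{1/2}.$$
It remains to add $y|s-s_S|\le j/n$, which follows from \eqref{eq:delete}.
\end{proof}

The second lemma shows that a single row of $G(n,p)$ is rarely atypical. The proof is a symmetrization of the kind familiar from decoupling inequalities.

\begin{lem}\label{lem:row}
Let $y\ge\eta\ge d^{-1/2}$ and $t=d\eta^2$. In $G(n,p)$, for all $S$ with $|S|\ge2$ and all $v\in S$,
$$\E\big(D_{v,S}^{\,t}\mid W_{S-v}\big)\le(17\eta)^{2t}.$$
\end{lem}

\begin{proof}
Condition on $W_{S-v}$ throughout, and write $R=R_{S-v}$. Let $X'$ be an independent copy of $X$, and let $\E'$ denote expectation over $X'$. Put
$$q=X^TRX,\quad q'=X'^TRX',\quad a=\im q,\quad a'=\im q',\quad b=\E'a'=\im s_{S-v}>0 .$$
Since $R^T=R$,
$$q-q'=(X-X')^TR(X+X').$$
Write $R(X+X')=\|R(X+X')\|\,w$, where the complex unit vector $w$ depends only on $X+X'$, and let $Z=|(X-X')^Tw|$. By \eqref{eq:schur}, $y\|R(X+X')\|^2\le2(a+a')$. Hence $\sqrt y\,|q-q'|\le\sqrt{2(a+a')}\,Z$. Taking $\E'$ and applying Cauchy--Schwarz, we get
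\begin{equation}\label{eq:T}
T:=\frac{y\,|q-s_{S-v}|^2}{a+b}\le2\,\E'Z^2 .
\end{equation}

Exchange $X_u$ and $X'_u$ with probability $1/2$, independently for each $u$. This preserves $w$ and the law of $(X,X')$, and it multiplies the differences $X_u-X'_u$ by independent uniform signs. Moreover $|X_u-X'_u|^2\le1/(n\sigma^2)\le2/d$. So \eqref{eq:khin}, applied to the real and imaginary parts of $w$, gives $\|Z^2\|_\ell\le4\ell/d$. By \eqref{eq:T} and Jensen's inequality,
$$\|T\|_\ell\le8\ell/d\qquad(\ell\ge1).$$

To pass from $T$ to $D_{v,S}$, observe that $(a+b)-4a\le(a-b)^2/(a+b)\le T/y$. Thus
$$D_{v,S}=T\,\frac{a+b}{y+a}\le T\,\frac{4a+T/y}{y+a}\le4T+\frac{T^2}{y^2}.$$
Taking $\ell=t\ge1$ and $\ell=2t$, we conclude that
$$\|D_{v,S}\|_t\le32\eta^2+256\eta^4/y^2\le(17\eta)^2.\qedhere$$
\end{proof}

\subsection{Proof of Lemma \ref{lem:moment}}

We now delete rows one at a time. Successive removal of rows has been used before to bound the probability of many eigenvalues in a tiny interval, by Erd\H{o}s, Schlein and Yau \cite{ESY} and by Nguyen \cite{Ng}. Here it raises the order of the moment in Lemma \ref{lem:row} by a factor $\eta n$.

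Put $t=d\eta^2\ge1$, $k=\lceil\eta n\rceil$ and $Y=2\max(y|s-m|-3\eta,\,0)$. If $|S|=n-j$ with $j<k$, then $|S|>n/2$ and $(2j+1)/n\le3\eta$. Lemma \ref{lem:det} and Jensen's inequality give
\begin{equation}\label{eq:step}
Y^{2t}\le\frac1{|S|}\sum_{v\in S}D_{v,S}^{\,t}.
\end{equation}
The left side does not depend on $S$. For a sequence $v_1,\dots,v_k$ of distinct vertices, let $S_1=[n]$ and $S_{i+1}=S_i-v_i$. For every graph we have
\begin{equation}\label{eq:product}
Y^{2tk}\le\frac1{n(n-1)\cdots(n-k+1)}\sum_{v_1,\dots,v_k}\ \prod_{i=1}^kD_{v_i,S_i}^{\,t},
\end{equation}
as one sees by applying \eqref{eq:step} to the sum over $v_k$, then to the sum over $v_{k-1}$, and so on.

Fix one sequence. The factors with $i\ge2$ depend only on $W_{S_2}$. By Lemma \ref{lem:row}, the first factor has conditional expectation at most $(17\eta)^{2t}$ given $W_{S_2}$. Remove it and repeat. The product therefore has expectation at most $(17\eta)^{2tk}$, and \eqref{eq:product} yields $\|Y\|_{2tk}\le17\eta$. Since $1\le r=nd\eta^3\le2tk$,
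$$y\,\|s-m\|_r\le3\eta+\tfrac{17}2\eta\le12\eta .$$
This proves Lemma \ref{lem:moment}. \qed

\appendix

\section{Proof of Lemma \ref{lem:count}}\label{app:count}

We first show that no degree sequence with sum $nd$ has more realizations than the constant one. This fact is known; see, for example, \cite[Section 2.3]{IMM}.

Suppose that $d_1\ge d_2+2$. Put two graphs in the same class if they differ only in the edges between $\{1,2\}$ and $\{3,\dots,n\}$, and each vertex $u\ge3$ has the same number of neighbours in $\{1,2\}$ in both. Consider a class in which $h$ vertices $u\ge3$ have exactly one such neighbour. A graph in it is specified by choosing which of these are joined to vertex $1$. If the class contains graphs with degrees $(d_1,\dots,d_n)$, it contains $\binom hi$ of them, where $2i-h=d_1-d_2\ge2$. It then contains $\binom h{i-1}\ge\binom hi$ graphs with degrees $(d_1-1,d_2+1,d_3,\dots,d_n)$. The same applies to any pair of vertices. Each such move decreases $\sum_u d_u^2$, so repeated moves end at the constant sequence.

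There are at most $\binom{nd+n}n\le(e(d+1))^n$ degree sequences with sum $nd$, and all graphs with $nd/2$ edges are equally likely. So, given that it has $nd/2$ edges, $G(n,p)$ is regular with probability at least $(e(d+1))^{-n}$.

Let $N=\binom n2$, and let $P_j$ be the probability of having $j$ edges. The mode $j_0=\lfloor(N+1)p\rfloor$ lies in $[nd/2-n,\,nd/2]$, and $P_{j_0}\ge1/(N+1)\ge2^{-n}$. For $j<nd/2$,
$$\frac{P_{j+1}}{P_j}=\frac{(N-j)p}{(j+1)(1-p)}\ge\frac{n-1-d}{n-d}\ge\frac12 .$$
Hence $P_{nd/2}\ge4^{-n}$. The lemma follows, because $4e(d+1)\le d^2$. \qed

\section{Proof of Lemma \ref{lem:pleijel}}\label{app:pleijel}

We claim that any probability measure $\mu$ on $\mathbb R$, with Stieltjes transform $s_\mu$, satisfies
\begin{equation}\label{eq:pl}
\Big|\pi\mu((-\infty,x])-\frac\pi2+\int_\eta^\infty\re s_\mu(x+iy)\,dy+\eta\re s_\mu(x+i\eta)\Big|\le\pi\eta\im s_\mu(x+i\eta).
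\end{equation}
By Fubini's theorem it suffices to treat a point mass at $\lambda$. Let $\theta=\arg(\lambda-x+i\eta)\in(0,\pi)$. Then $\eta s_\mu(x+i\eta)=e^{i\theta}\sin\theta$, and the integral equals $\pi/2-\theta$. So \eqref{eq:pl} reads
$$|\pi\mathbf 1_{\theta\ge\pi/2}-\theta+\sin\theta\cos\theta|\le\pi\sin^2\theta .$$
For $\theta<\pi/2$, the left side is $\int_0^\theta2\sin^2\phi\,d\phi\le\pi\sin^2\theta$. For $\theta\ge\pi/2$, the same bound applies with $\pi-\theta$ in place of $\theta$.

Apply \eqref{eq:pl} to the spectral measure of $W$ and to the semicircle distribution, and subtract. The lemma follows from $\im s+\im m\le|s-m|+2$. \qed

\end{document}
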